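\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\oB}{\overline{B}}
\newcommand{\wt}[1]{\widetilde{#1}}
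\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Short Proof of the Paley-Wiener Theorem for Line Bundles]
{A Short Proof of the Paley-Wiener Theorem for Line Bundles over Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Paley-Wiener theorem of Ho and \'Olafsson concerns bicovariant sections of a homogeneous line bundle over a compact Hermitian symmetric space. It determines the radius of the support of a section from the exponential type of its $\chi$-spherical Fourier transform. We give a short proof, valid for every radius below the injectivity radius.

Both directions come from energy inequalities for first order operators on a torus. The proof needs neither the theory of hypergeometric functions nor a reduction to the group case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Paley-Wiener Theorem}

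A smooth function on the circle is supported in an arc $[-r,r]$, $r<\pi$, exactly when its Fourier coefficients are the values of a Paley-Wiener function of exponential type $r$. Analogues were proved by Gonzalez \cite{go} for central functions on a compact Lie group, by Branson, \'Olafsson and Pasquale \cite{bop} for compact symmetric spaces with even multiplicities, and by \'Olafsson and Schlichtkrull \cite{os} for all compact symmetric spaces. Ho and \'Olafsson \cite[Theorem 5.1]{ho} extended the result to line bundles over a Hermitian symmetric space $U/K$. We give a new proof of their theorem, which is Theorem \ref{thm:main} below.

The two halves of the proof in \cite{ho} use different tools. To extend the Fourier transform holomorphically, one passes to the noncompact dual and identifies the spherical functions with Heckman-Opdam hypergeometric functions. These are continued to a tube, and Opdam's estimate \cite{op} is extended to certain negative multiplicities. Shift operators can replace this last step, see \cite{ho2}. Surjectivity is reduced, as in \cite{os}, to the theorem of Gonzalez. The reduction uses an extension theorem of Cowling, a division theorem of Rais, and the Harish-Chandra isomorphism for line bundles.

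None of these results is used here. We rely on the standard structure theory of $U/K$, the Peter-Weyl theorem, Schlichtkrull's classification of the $\chi$-spherical representations, Carlson's theorem, and the Paley-Wiener theorem for $\R^n$. Everything else is proved.

\subsection{The Cherednik Operators}

After division by a product of cosines, the spherical functions become orthogonal trigonometric polynomials on a torus. They are the Weyl group averages of the joint eigenfunctions $E_\nu$ of the first order, skew-symmetric operators $D_\xi$ of Cherednik \cite{ch}. The theorem follows from two observations.
\begin{enumerate}
\item Along a ray from the origin, the eigenvalue equation is a linear ordinary differential equation. Its singular term has a favorable sign, even though one multiplicity may be negative. Solving this equation interpolates the normalized $E_\nu$ by an entire function of the right exponential type.
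\item The unitary operator $e^{D_\xi}$ increases the radius of a support by at most $|\xi|$. A Paley-Wiener function of type $r$ is a superposition of exponentials $e^{i\lambda\cdot\xi}$ with $|\xi|\le r$. The corresponding multiplier therefore increases the radius by at most $r$, and this gives surjectivity.
\end{enumerate}

Several ingredients are known, and we include their proofs for completeness. Lemma \ref{le:res} is a form of Heckman's formula \cite[Part I, Theorem 5.2.2]{hs}, which we obtain by a triangularity argument of the kind used in \cite{vr,hp}. Lemma \ref{le:E} and its proof come from \cite[Section 2]{op}. The uniqueness argument adapts \cite[Lemma 7.1]{os}.

In (1), the idea of differentiating a sum of squares over a Weyl group orbit is due to de Jeu \cite{dj} and Opdam \cite[Section 6]{op}, and it is also the starting point of the appendix of \cite{ho}. The matrix powers in our integral equation go back to Dunkl \cite{du}. In (2) we use the classical energy method for first order systems \cite{che} and the functional calculus of \cite{cgt}. Related uses of finite propagation speed in Dunkl theory appear in \cite{ro,ao}. Our contribution is to show that (1) and (2), applied directly on the torus, prove the whole theorem.

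\subsection{Plan of the Article}

Sections \ref{s:prel} and \ref{s:fourier} fix the notation and state the facts about $U/K$ that we quote. Section \ref{s:sph} relates the spherical functions to the Cherednik operators. The main theorem is stated in Section \ref{s:PW}, where its extension and uniqueness parts are proved. Surjectivity is proved in Section \ref{s:surj}. Appendix \ref{s:ode} treats the ordinary differential equation.

\tableofcontents

\section{Notation and Preliminaries}\label{s:prel}

\subsection{Hermitian symmetric spaces}

Our assumptions are those of \cite{ho}. The group $U$ is a compact, simple, simply connected Lie group, $K$ is the fixed point group of an involution, and the center of $K$ has dimension one. Put $\bY=U/K$ and $x_o=eK$. The characters of $K$ are $\chi_l=\chi_1^{\,l}$, $l\in\Z$.

Let $\fu=\fk\oplus\fq$ be the eigenspace decomposition of the involution, and let $\fb\subset\fq$ be maximal abelian. Choose a linear isomorphism $x\mapsto H_x$ from $\R^n$ onto $\fb$, and put $b_x=\exp H_x$. We identify $\lambda\in\C^n$ with the functional $H_x\mapsto i\lambda\cdot x$, where the dot product is bilinear. Let $\eps_1,\dots,\eps_n$ be the standard basis. By Moore's theorem \cite{mo}, the coordinates can be chosen so that the set $\Sigma^+$ of positive restricted roots consists of
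\[
\eps_j,\qquad \eps_i\pm\eps_j\ \ (i<j),\qquad 2\eps_j,
\]
with multiplicities $m_\alpha$ equal to $m_s\ge0$, $m_m\ge1$ and $1$, respectively. In type $C_n$ we keep the $\eps_j$ in $\Sigma^+$ and set $m_s=0$. The Weyl group $W$ consists of the signed permutations. We write $s_\alpha$ for the reflection in $\alpha$, and $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$.

The Killing norm of $H_x$ is a constant multiple of the Euclidean norm $|x|$. Rescaling the metric rescales the radius and the exponential type by the same factor, so we assume $\|H_x\|=|x|$. Let
\[
T=\R^n/\pi\Z^n,\qquad
\Omega=\{x\in\R^n\mid (\forall\alpha\in\Sigma^+)\ |\alpha\cdot x|<\pi\}=(-\tfrac\pi2,\tfrac\pi2)^n .
\]
We regard $T$ as the cube $\overline\Omega$ with opposite faces identified. For $r<\pi/2$ the ball $\oB_r=\{x\mid |x|\le r\}$ lies in $\Omega$. We denote by $C^\infty_r(T)$ the space of smooth functions on $T$ supported in $\oB_r$.

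The following standard facts are in \cite[Ch.~VII, \S8]{h1} and \cite[Ch.~I, \S5]{h2}. Haar measure on $U$ has total mass one.

\begin{lemma}\label{le:KBK}
{\rm (1)} Every double coset of $K$ in $U$ contains some $b_x$, and $Kb_xK=Kb_yK$ if and only if $y\in Wx+\pi\Z^n$. In particular $b_y\in K$ for $y\in\pi\Z^n$.

{\rm (2)} There is a constant $c>0$ such that every continuous $K$-biinvariant function $\phi$ satisfies
\[
\int_U\phi(u)\,du=\int_\Omega\phi(b_x)\,\delta(x)\,dx,\qquad
\delta(x)=c\prod_{\alpha\in\Sigma^+}|\sin(\alpha\cdot x)|^{m_\alpha}.
\]
\end{lemma}

\subsection{Trigonometric polynomials}

The characters of $T$ are the functions $e_\nu(x)=e^{i\nu\cdot x}$ with $\nu\in\Lambda=2\Z^n$. Put
\[
\Lambda^+=\{\nu\in\Lambda\mid\nu_1\ge\dots\ge\nu_n\ge0\},\qquad
\Lambda^{++}=(2n,\dots,4,2)+\Lambda^+ .
\]
The elements of $\Lambda^{++}$ have trivial stabilizer in $W$.

We order $\R^n$ lexicographically, so that the positive roots are $>0$. The largest element of $W\nu$ is denoted by $\nu^+$. It lies in $\Lambda^+$ if $\nu\in\Lambda$. For $\nu\in\Lambda^+$ let
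\[
\cP_\nu=\operatorname{span}\{e_\kappa\mid \kappa\in\Lambda,\ \kappa^+\le\nu\}.
\]
This space is finite dimensional and $W$-stable. The dimension of its space of invariants $\cP_\nu^W$ is the number of $\kappa\in\Lambda^+$ with $\kappa\le\nu$.

\section{Spherical Fourier Analysis on $\bY$}\label{s:fourier}

Let $\fh\supset\fb$ be a Cartan subalgebra of $\fu$, with a positive system compatible with $\Sigma^+$. An irreducible representation of $U$ is called $\chi_l$-spherical if its restriction to $K$ contains $\chi_l$. Put $\sigma=(1,\dots,1)\in\R^n$.

\begin{theorem}[Schlichtkrull, {\cite[Section 7]{sc}}]\label{th:sc}
A $\chi_l$-spherical representation contains $\chi_l$ exactly once, and its highest weight agrees with $d\chi_l$ on $\fh\cap\fk$. Restriction of the highest weight to $\fb$ is a bijection from the set of equivalence classes of these representations onto
\[
\Lambda_l^+=\Lambda^++|l|\sigma .
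\]
\end{theorem}

For $\mu\in\Lambda_l^+$ let $\pi_\mu$ be the corresponding unitary representation and $d(\mu)$ its dimension. Choose a unit vector $v$ on which $K$ acts by $\chi_l$. The $\chi_l$-spherical function
\[
\psi_{\mu,l}(u)=\ip{v}{\pi_\mu(u)v}
\]
satisfies $|\psi_{\mu,l}|\le\psi_{\mu,l}(e)=1$. It belongs to the space $C^\infty(U/\!/K;\cL_l)$ of smooth functions on $U$ that are \emph{bicovariant}, meaning that
\[
f(k_1uk_2)=\chi_l(k_1k_2)^{-1}f(u),\qquad k_1,k_2\in K .
\]
Such functions are sections of the line bundle $\cL_l=U\times_{\chi_l}\C$. Their $\chi_l$-spherical Fourier transform is
\[
\cS_l(f)(\mu)=\int_Uf(u)\,\overline{\psi_{\mu,l}(u)}\,du,\qquad\mu\in\Lambda_l^+ .
\]

By the Peter-Weyl theorem, the functions $d(\mu)^{1/2}\psi_{\mu,l}$ form an orthonormal basis of the bicovariant functions in $L^2(U)$. In particular $\cS_l$ is injective. The highest weight of $\pi_\mu$ has norm $O(1+|\mu|)$, so $d(\mu)$ and each derivative of $\psi_{\mu,l}$ grow at most polynomially in $\mu$. Hence, if $\varphi$ decreases rapidly on $\Lambda_l^+$, the series
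\begin{equation}\label{eq:series}
f=\sum_{\mu\in\Lambda_l^+}d(\mu)\varphi(\mu)\psi_{\mu,l}
\end{equation}
converges uniformly to an element of $C^\infty(U/\!/K;\cL_l)$ with $\cS_l(f)=\varphi$.

Let $C_r^\infty(U/\!/K;\cL_l)$ be the subspace of sections supported in the closed ball of radius $r$ about $x_o$. This ball is the union of the orbits $Kb_x\cdot x_o$ with $|x|\le r$. For $r<\pi/2$ and $f\in C^\infty(U/\!/K;\cL_l)$, Lemma \ref{le:KBK} therefore gives
\begin{equation}\label{eq:supp}
f\in C_r^\infty(U/\!/K;\cL_l)\iff f(b_x)=0\ \text{ for all }x\in\overline\Omega\setminus\oB_r .
\end{equation}

\section{The $\chi_l$-Spherical Functions}\label{s:sph}

\subsection{Restriction to the torus}

Put $\eta(x)=\prod_{j=1}^n(\cos x_j)^{|l|}$. This function is $W$-invariant, and positive on $\Omega$.

\begin{lemma}\label{le:res}
Let $\nu\in\Lambda^+$ and $\mu=\nu+|l|\sigma$. Then $\psi_{\mu,l}(b_x)=\eta(x)p_\nu(x)$, where $p_\nu\in\cP_\nu^W$ is real valued and $p_\nu(0)=1$.
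\end{lemma}

\begin{proof}
A bicovariant function is invariant under conjugation by $K$. Hence $\psi_{\mu,l}(b_x)$ is $W$-invariant, and in particular even. Decomposing $v=\sum v_\kappa$ into $\fb$-weight vectors, we get
\[
\psi_{\mu,l}(b_x)=\sum_{\kappa\le\mu}\|v_\kappa\|^2e^{i\kappa\cdot x},
\]
which is real because it is even. By the Iwasawa decomposition a highest weight vector is cyclic for $K$, so it is not orthogonal to the $K$-eigenvector $v$. Thus the exponent $\mu$ occurs. Every exponent that occurs lies in $\mu+\Lambda$, because $b_y\in K$ acts on $v$ by a scalar for each $y\in\pi\Z^n$.

These remarks hold for every $l$. For $l=0$ they show that $\psi_{\nu,0}(b_x)$ belongs to $\cP_\nu^W$. For $l=\pm1$ and $\mu=\sigma$, they show that the exponents have odd coordinates and satisfy $\kappa^+\le\sigma$. These exponents form the single orbit $\{\pm1\}^n$, so $\psi_{\sigma,\pm1}(b_x)=\prod_j\cos x_j$.

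For general $l=\pm|l|$, put $f_\nu=(\psi_{\sigma,\pm1})^{|l|}\,\psi_{\nu,0}$. This is a $\chi_l$-bicovariant matrix coefficient of a finite dimensional representation, and hence a finite linear combination of the $\psi_{\mu',l}$. The largest exponent of $f_\nu(b_x)$ is $\mu$, so the largest $\mu'$ that occurs is $\mu$. By Theorem \ref{th:sc}, the relation between the two families is thus triangular with nonzero diagonal. Inverting it, we write $\psi_{\mu,l}$ as a combination of the $f_\kappa$ with $\kappa\le\nu$. Each such $f_\kappa(b_x)$ lies in $\eta\,\cP_\nu^W$.
\end{proof}

From now on $l$ is fixed. We equip functions on $T$ with the inner product
\[
\ip{u_1}{u_2}=\int_Tu_1\overline{u_2}\,\omega\,dx,\qquad\omega=\eta^2\delta .
\]
By Lemmas \ref{le:KBK} and \ref{le:res}, the $p_\nu$ are orthogonal and $\|p_\nu\|^2=1/d(\nu+|l|\sigma)$. A dimension count shows that the $p_\kappa$ with $\kappa\le\nu$ span $\cP_\nu^W$. Thus the $p_\nu$ form an orthogonal basis of $L^2(T,\omega)^W$.

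Since $2\cos t=\sin 2t/\sin t$, the weight $\omega$ is a constant multiple of
\[
\prod_{\alpha\in\Sigma^+}|\sin(\alpha\cdot x)|^{m_\alpha(l)},
\]
where $m_\alpha(l)$ equals $m_s-2|l|$, $m_m$ and $1+2|l|$ on the short, medium and long roots, respectively. Note that
\[
\rho(l):=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha(l)\,\alpha=\rho+|l|\sigma .
\]

\subsection{The Cherednik operators}

Write $(s_\alpha u)(x)=u(s_\alpha x)$. For $\xi\in\R^n$ define
\begin{equation}\label{eq:D}
D_\xi=\partial_\xi+\frac12\sum_{\alpha\in\Sigma^+}m_\alpha(l)\,(\alpha\cdot\xi)
\bigl[\cot(\alpha\cdot x)(1-s_\alpha)-is_\alpha\bigr].
\end{equation}
If $\alpha\cdot x\in\pi\Z$, then $s_\alpha x-x\in\pi\Z^n$. So for $u\in C^\infty(T)$, the function $(1-s_\alpha)u$ vanishes at the poles of the cotangent. Hence $D_\xi$ preserves $C^\infty(T)$. It also preserves $C_r^\infty(T)$, since $\oB_r$ is $W$-invariant. For a $W$-invariant $\zeta\in C^\infty(T)$ we have
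\begin{equation}\label{eq:leibniz}
D_\xi(\zeta u)=\zeta D_\xi u+(\partial_\xi\zeta)u .
\end{equation}

The operator $D_\xi$ is skew-symmetric on $C^\infty(T)$. Indeed, the formula $\omega=\eta^2\delta$ shows that $\omega$ is Lipschitz and that each $\omega\cot(\alpha\cdot x)$ is bounded. Integration by parts then shows that
\[
\partial_\xi+\frac12\sum_{\alpha\in\Sigma^+}m_\alpha(l)(\alpha\cdot\xi)\cot(\alpha\cdot x)
=\partial_\xi+\frac{\partial_\xi\omega}{2\omega}
\]
is skew-symmetric. The substitution $x\mapsto s_\alpha x$ shows the same for $\cot(\alpha\cdot x)s_\alpha$ and for $is_\alpha$.

\begin{lemma}\label{le:E}
The space of trigonometric polynomials on $T$ has an orthogonal basis $(E_\nu)_{\nu\in\Lambda}$ with the following properties.
\begin{enumerate}
\item $D_\xi E_\nu=i(\wt\nu\cdot\xi)E_\nu$ for all $\xi$. Here $\wt\nu=w(\nu^++\rho(l))$ for some $w\in W$ with $w\nu^+=\nu$.
\item $|W|^{-1}\sum_{w\in W}E_\nu(wx)=E_\nu(0)\,p_{\nu^+}(x)$.
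\item For $\nu\in\Lambda^+$, $p_\nu$ is a linear combination of the $E_\kappa$ with $\kappa\in W\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa\prec\nu$ if $\kappa^+<\nu^+$, or if $\kappa^+=\nu^+$ and $\kappa>\nu$. This is a total order on $\Lambda$ in which each element has finitely many predecessors. Let $(E_\nu)$ be obtained from $(e_\nu)$ by the Gram-Schmidt process in this order.

Since $(1-e^{-2it})^{-1}=\frac12-\frac i2\cot t$, we have
\[
-iD_\xi e_\nu=\bigl((\nu-\rho(l))\cdot\xi\bigr)e_\nu
+\sum_{\alpha\in\Sigma^+}m_\alpha(l)(\alpha\cdot\xi)\frac{e_\nu-e_{s_\alpha\nu}}{1-e_{-2\alpha}} .
\]
Here $s_\alpha\nu=\nu-2N\alpha$ with $N=\nu\cdot\alpha/|\alpha|^2\in\Z$. The quotient equals
\[
\sum_{j=0}^{N-1}e_{\nu-2j\alpha}\quad\text{if }N>0,\qquad\qquad
-\sum_{j=1}^{-N}e_{\nu+2j\alpha}\quad\text{if }N\le0 .
\]
Every exponent $\kappa\ne\nu$ in these sums satisfies $\kappa\prec\nu$. Indeed, if $\kappa$ is interior to the segment from $\nu$ to $s_\alpha\nu$, then each $w\kappa$ is interior to a segment joining two distinct points of $W\nu$, so $\kappa^+<\nu^+$. Otherwise $\kappa=s_\alpha\nu$ and $N<0$, so $\kappa>\nu$.

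Thus $D_\xi$ is triangular in the basis $(e_\nu)$, and hence in the basis $(E_\nu)$. Its diagonal entries are $i\wt\nu\cdot\xi$, where
\[
\wt\nu=\nu+\frac12\sum_{\alpha\in\Sigma^+,\ \alpha\cdot\nu>0}m_\alpha(l)\alpha
-\frac12\sum_{\alpha\in\Sigma^+,\ \alpha\cdot\nu\le0}m_\alpha(l)\alpha .
\]
A skew-symmetric operator that is triangular in an orthogonal basis is diagonal. The sign attached to $\alpha$ in this formula is the sign of $\alpha\cdot(\nu-t\rho)$ for small $t>0$. Let $w$ map the positive chamber to the chamber containing these points $\nu-t\rho$. Then $\nu=w\nu^+$ and $\wt\nu=\nu+w\rho(l)$. This proves (1).

The average in (2) lies in $\cP_{\nu^+}^W$ and is orthogonal to every $p_\kappa$ with $\kappa<\nu^+$. It is therefore a multiple of $p_{\nu^+}$, and evaluation at $0$ gives the factor. Finally, (2) gives $\ip{E_\kappa}{p_\nu}=E_\kappa(0)\ip{p_{\kappa^+}}{p_\nu}$, which vanishes unless $\kappa^+=\nu$. This proves (3).
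\end{proof}

\subsection{Holomorphic extension and estimates}

The following proposition is proved in Appendix \ref{s:ode}.

\begin{proposition}\label{pr:G}
There is a continuous function $G(\lambda,x)$ on $\C^n\times\Omega$, holomorphic in $\lambda$, such that
\[
E_\nu(x)=E_\nu(0)\,G(\wt\nu,x),\qquad\nu\in\Lambda,\ x\in\Omega .
\]
In particular $E_\nu(0)\ne0$. For each $r<\pi/2$ there is a constant $C$ such that
\[
|G(\lambda,x)|\le Ce^{r|\im\lambda|},\qquad\lambda\in\C^n,\ x\in\oB_r .
\]
\end{proposition}

\section{The Paley-Wiener Theorem}\label{s:PW}

Let $\PW_r$ be the space of entire functions $\varphi$ on $\fb_\C^*=\C^n$ such that
\[
\sup_{\lambda\in\C^n}\,(1+|\lambda|)^Ne^{-r|\im\lambda|}|\varphi(\lambda)|<\infty
\quad\text{for every }N\ge0 .
\]
In our coordinates $\fb^*=i\R^n$, so $|\im\lambda|$ is the quantity written $\|\re\lambda\|$ in \cite{ho}. The space $\PW_r$ is translation invariant. Let $\PW_r^{R(W)}$ be the subspace of those $\varphi$ for which $\lambda\mapsto\varphi(\lambda-\rho)$ is $W$-invariant.

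\begin{theorem}[Paley-Wiener Theorem]\label{thm:main}
Let $l\in\Z$ and $0<r<\pi/2$.
\begin{enumerate}
\item For every $f\in C_r^\infty(U/\!/K;\cL_l)$, some element of $\PW_r^{R(W)}$ agrees with $\cS_l(f)$ on $\Lambda_l^+$.
\item For every $\varphi\in\PW_r^{R(W)}$, exactly one $f\in C_r^\infty(U/\!/K;\cL_l)$ satisfies $\cS_l(f)=\varphi$ on $\Lambda_l^+$.
\item Two elements of $\PW_r^{R(W)}$ that agree on $\Lambda_l^+$ are equal.
\end{enumerate}
Consequently $\cS_l$, followed by holomorphic extension, is a linear bijection from $C_r^\infty(U/\!/K;\cL_l)$ onto $\PW_r^{R(W)}$.
\end{theorem}

\begin{remark}
In \cite{ho} one has $r<R$, where $R$ is below the injectivity radius and the open $R$-ball of $\fb$ lies in $\Omega$. The last condition says $R\le\pi/2$, so Theorem \ref{thm:main} covers every admissible $R$. Moreover, $t\mapsto b_{t\eps_1}\cdot x_o$ is a closed geodesic of length $\pi$, so the injectivity radius is at most $\pi/2$. All three parts therefore hold for every $r$ below it. For $l=0$, this is the range expected in \cite[Remark 4.3]{os}, in the case of the Hermitian spaces.
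\end{remark}

We prove (3) and (1) here, and (2) in the next section. Carlson's theorem \cite[p.~153]{bo} states that an entire function on $\C$ that is $O(e^{c|z|})$ with $c<\pi$, and vanishes at $0,1,2,\dots$, is zero. Part (3) is a special case of the following consequence.

\begin{lemma}\label{le:carlson}
Let $F$ be entire on $\C^n$ and $O(e^{a|\lambda|})$ for some $a<\pi/2$. If $F$ vanishes on a translate of $\Lambda^+$, then $F=0$.
\end{lemma}

\begin{proof}
We may assume that $F$ vanishes on $\Lambda^+$. If $n=1$, apply Carlson's theorem to $F(2z)$. If $n>1$, fix even integers $\nu_2\ge\dots\ge\nu_n\ge0$ and apply it to $F(\nu_2+2z,\nu_2,\dots,\nu_n)$. We get $F(\lambda_1,\nu_2,\dots,\nu_n)=0$ for every $\lambda_1\in\C$. Now fix $\lambda_1$ and use induction on $n$.
\end{proof}

\begin{proof}[Proof of part (1)]
For $u\in C_r^\infty(T)$, not necessarily $W$-invariant, put
\[
\cF u(\lambda)=\int_{\oB_r}G(\lambda,x)\,\overline{u(x)}\,\omega(x)\,dx .
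\]
By Proposition \ref{pr:G}, $\cF u$ is entire and $O(e^{r|\im\lambda|})$, and
\[
\cF u(\wt\nu)=\ip{E_\nu}{u}/E_\nu(0),\qquad\nu\in\Lambda .
\]
Since $D_\xi$ is skew-symmetric, the identity
\begin{equation}\label{eq:FD}
\cF(D_\xi u)(\lambda)=-i(\lambda\cdot\xi)\,\cF u(\lambda)
\end{equation}
holds at all the points $\lambda=\wt\nu$. By Lemma \ref{le:E}(1),
\begin{equation}\label{eq:regular}
\wt{w\nu}=w(\nu+\rho(l)),\qquad \nu\in\Lambda^{++},\ w\in W .
\end{equation}
So these points include $\rho(l)+\Lambda^{++}$, which is a translate of $\Lambda^+$. By Lemma \ref{le:carlson}, with $r<a<\pi/2$, the identity \eqref{eq:FD} holds on $\C^n$. Iterating it, we find that $\cF u$ times any polynomial is $O(e^{r|\im\lambda|})$. Thus $\cF u\in\PW_r$.

Now let $f\in C_r^\infty(U/\!/K;\cL_l)$. By \eqref{eq:supp}, the formula $u(x)=\overline{f(b_x)}/\eta(x)$, $x\in\Omega$, defines a $W$-invariant element of $C_r^\infty(T)$. Lemma \ref{le:E}(2), followed by Lemmas \ref{le:res} and \ref{le:KBK}, gives
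\begin{equation}\label{eq:values}
\cF u(\wt\nu)=\ip{p_{\nu^+}}{u}=\cS_l(f)(\nu^++|l|\sigma),\qquad\nu\in\Lambda .
\end{equation}
By \eqref{eq:regular} and \eqref{eq:values}, we have $\cF u(w\lambda)=\cF u(\lambda)$ for $\lambda\in\rho(l)+\Lambda^{++}$. Lemma \ref{le:carlson} shows that $\cF u$ is $W$-invariant. Therefore $\varphi(\lambda)=\cF u(\lambda+\rho)$ belongs to $\PW_r^{R(W)}$. For $\mu=\nu+|l|\sigma\in\Lambda_l^+$ we obtain
\[
\varphi(\mu)=\cF u(\nu+\rho(l))=\cF u(\wt\nu)=\cS_l(f)(\mu).\qedhere
\]
\end{proof}

\section{The Surjectivity}\label{s:surj}

\subsection{Finite propagation speed}

The $E_\nu$ form an orthogonal basis of $L^2(T,\omega)$, and the vectors $\wt\nu$ are real. Hence
\[
\tau_\xi E_\nu=e^{i\wt\nu\cdot\xi}E_\nu,\qquad\xi\in\R^n,
\]
defines a strongly continuous unitary representation of $\R^n$ on $L^2(T,\omega)$.

\begin{lemma}\label{le:speed}
Let $\epsilon>0$ and $\epsilon+|\xi|<\pi/2$. If $u\in L^2(T,\omega)$ is supported in $\oB_\epsilon$, then $\tau_\xi u$ is supported in $\oB_{\epsilon+|\xi|}$.
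\end{lemma}

\begin{proof}
Choose $a$ with $\epsilon<a<\pi/2-|\xi|$. Let $\phi$ be a smooth nondecreasing function on $\R$ that vanishes exactly on $(-\infty,\epsilon]$ and equals $1$ on $[a,\infty)$. Put
\[
\zeta_t(x)=\phi(|x|-t|\xi|),\qquad 0\le t\le1,\ x\in\overline\Omega .
\]
This function is $0$ near $x=0$ and $1$ near $\partial\Omega$, so it is smooth on $[0,1]\times T$. It is $W$-invariant, and $|\partial_\xi\zeta_t|\le-\partial_t\zeta_t$.

First let $u$ be any trigonometric polynomial. Then $u_t=\tau_{t\xi}u$ stays in a finite dimensional space of trigonometric polynomials, and $\partial_tu_t=D_\xi u_t$. By skew-symmetry and \eqref{eq:leibniz},
\begin{align*}
\frac{d}{dt}\ip{\zeta_tu_t}{u_t}
&=\ip{(\partial_t\zeta_t)u_t+\zeta_tD_\xi u_t-D_\xi(\zeta_tu_t)}{u_t}\\
&=\ip{(\partial_t\zeta_t-\partial_\xi\zeta_t)u_t}{u_t}\le0 .
\end{align*}
Thus $\ip{\zeta_1\tau_\xi u}{\tau_\xi u}\le\ip{\zeta_0u}{u}$. By density, this inequality holds for all $u\in L^2(T,\omega)$. If $u$ is supported in $\oB_\epsilon$, its right side is zero. The lemma follows, since $\zeta_1$ is nonnegative, and positive outside $\oB_{\epsilon+|\xi|}$.
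\end{proof}

\subsection{The support of the inverse transform}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Uniqueness follows from the injectivity of $\cS_l$. Given $\varphi\in\PW_r^{R(W)}$, define $f$ by \eqref{eq:series}. Only the support of $f$ remains to be checked. We write $\mu=\nu+|l|\sigma$ for $\nu\in\Lambda^+$.

By the Paley-Wiener theorem for $\R^n$ \cite[Theorem 7.3.1]{hor}, there is a smooth function $g$ supported in $\oB_r$ such that
\[
\varphi(\lambda-\rho)=\int_{\R^n}g(\xi)e^{i\lambda\cdot\xi}\,d\xi .
\]
Consider the bounded operator
\[
A=\int_{\R^n}g(\xi)\,\tau_\xi\,d\xi
\]
on $L^2(T,\omega)$. It multiplies $E_\kappa$ by $\varphi(\wt\kappa-\rho)$. By Lemma \ref{le:E}(1) and the invariance of $\varphi$, this number equals $\varphi(\mu)$ for all $\kappa\in W\nu$. Lemma \ref{le:E}(3) now gives
\[
Ap_\nu=\varphi(\mu)p_\nu .
\]

For $0<\epsilon<\pi/2-r$, let $u_\epsilon$ equal $\eta/\int_{\oB_\epsilon}\omega\,dx$ on $\oB_\epsilon$ and $0$ elsewhere. Then $c_\epsilon(\nu)=\ip{u_\epsilon}{p_\nu}$ is a weighted average of $\psi_{\mu,l}(b_x)$ over $\oB_\epsilon$. So $|c_\epsilon(\nu)|\le1$, and $c_\epsilon(\nu)\to1$ as $\epsilon\to0$. Since $u_\epsilon$ is $W$-invariant, we can expand it in the basis $(p_\nu)$. As $\epsilon\to0$ we get
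\[
Au_\epsilon=\sum_{\nu\in\Lambda^+}d(\mu)\varphi(\mu)c_\epsilon(\nu)p_\nu
\ \longrightarrow\
h:=\sum_{\nu\in\Lambda^+}d(\mu)\varphi(\mu)p_\nu
\]
in $L^2(T,\omega)$. Indeed, the squared distance is $\sum d(\mu)|\varphi(\mu)|^2|c_\epsilon(\nu)-1|^2$, which tends to zero by dominated convergence.

By Lemma \ref{le:speed}, $Au_\epsilon$ is supported in $\oB_{r+\epsilon}$. Hence $h$ is supported in $\oB_r$. By \eqref{eq:series} and Lemma \ref{le:res}, we have $f(b_x)=\eta(x)h(x)$ almost everywhere on $\Omega$. Since $f$ is continuous, $f(b_x)=0$ on $\overline\Omega\setminus\oB_r$. By \eqref{eq:supp}, $f$ belongs to $C_r^\infty(U/\!/K;\cL_l)$.
\end{proof}

\appendix

\section{Estimates along a Ray}\label{s:ode}

We prove Proposition \ref{pr:G}. Give $\C^W$ its standard Hermitian norm, let $\one\in\C^W$ have all entries equal to $1$, and let $s_\alpha$ act by $(s_\alpha\Phi)_w=\Phi_{s_\alpha w}$.

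\subsection{The differential equation}

Let $\nu\in\Lambda$, $\lambda=\wt\nu$ and $x\in\Omega$. Define $\Phi:[0,1]\to\C^W$ by $\Phi_w(t)=E_\nu(twx)$. Write $\cot y=1/y+\beta(y)$, where $\beta$ is continuous on $(-\pi,\pi)$. For regular $x$, evaluate the identity $D_{wx}E_\nu=i(\lambda\cdot wx)E_\nu$ at the point $twx$. By \eqref{eq:D}, the result is
\begin{equation}\label{eq:ode}
\Phi'(t)+\frac1tM\Phi(t)=\bigl(iL+Q(t,x)\bigr)\Phi(t),\qquad0<t\le1 .
\end{equation}
Here $L$ is the diagonal matrix with entries $\lambda\cdot wx$, and
\begin{align*}
M&=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha(l)(1-s_\alpha),\\
(Q(t,x)\Phi)_w&=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha(l)(\alpha\cdot wx)
\bigl[i\Phi_{s_\alpha w}-\beta(t\alpha\cdot wx)(\Phi_w-\Phi_{s_\alpha w})\bigr].
\end{align*}
We need only two properties of $Q$: it is continuous on $[0,1]\times\Omega$, and it does not depend on $\lambda$. By continuity, \eqref{eq:ode} holds for all $x\in\Omega$.

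Each $\frac12(1-s_\alpha)$ is an orthogonal projection that annihilates $\one$. The roots $\eps_j$ and $2\eps_j$ give the same reflection, and their coefficients in $M$ add up to $m_s+1$. The remaining coefficients equal $m_m$. Hence $M$ is positive semidefinite, and $M\one=0$.

\subsection{Proof of Proposition \ref{pr:G}}

Now consider \eqref{eq:ode} for arbitrary $\lambda\in\C^n$ and $x\in\Omega$. Since $M\ge0$, every solution satisfies
\[
\frac{d}{dt}|\Phi|^2\le2\bigl(|x|\,|\im\lambda|+\|Q(t,x)\|\bigr)|\Phi|^2 .
\]
If the solution is continuous at $t=0$, it follows that
\begin{equation}\label{eq:gronwall}
|\Phi(t)|\le|\Phi(0)|\exp\Bigl(|x|\,|\im\lambda|+\max_{0\le s\le1}\|Q(s,x)\|\Bigr),
\qquad0\le t\le1 .
\end{equation}
In particular, such a solution is determined by $\Phi(0)$.

To construct the solution with $\Phi(0)=\one$, put $\Phi^{(0)}=\one$ and
\[
\Phi^{(j+1)}(t)=\int_0^t(s/t)^M\bigl(iL+Q(s,x)\bigr)\Phi^{(j)}(s)\,ds .
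\]
Since $M\ge0$, we have $\|(s/t)^M\|\le1$ for $0<s\le t$. By induction,
\[
|\Phi^{(j)}(t)|\le|\one|\,\frac{(qt)^j}{j!},\qquad q=\max_{0\le s\le1}\|iL+Q(s,x)\| .
\]
So the series $\Phi=\sum_j\Phi^{(j)}$ converges locally uniformly in $(t,\lambda,x)$. Its sum is continuous, is holomorphic in $\lambda$, and satisfies $\Phi(0)=\one$ and
\[
t^M(\Phi(t)-\one)=\int_0^ts^M\bigl(iL+Q(s,x)\bigr)\Phi(s)\,ds .
\]
Differentiating and using $M\one=0$, we obtain \eqref{eq:ode}.

Define $G(\lambda,x)$ to be the entry of $\Phi(1)$ at the identity of $W$. The estimate for $G$ follows from \eqref{eq:gronwall}, because $Q$ is bounded on $[0,1]\times\oB_r$. For $\lambda=\wt\nu$, the solution $(E_\nu(twx))_{w\in W}$ has initial value $E_\nu(0)\one$, so it equals $E_\nu(0)\Phi(t)$. At $t=1$ this gives $E_\nu(x)=E_\nu(0)G(\wt\nu,x)$. Finally, $E_\nu(0)\neq0$ because $E_\nu$ is not identically zero. \qed

\end{document}
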